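\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\df}[1]{\emph{\textbf{#1}}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\leLR}{\leq_{\mathrm{LR}}}
\newcommand{\levL}{\leq_{\mathrm{vL}}}
\newcommand{\cost}{\operatorname{cost}}

\title{The LR degrees are not a semilattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that two sets need not have a least upper bound under LR reducibility. Indeed, if $A\oplus B$ is $2$-random, then $A$ and $B$ do not have one. The same is true of comeager many pairs, and of a pair of $\Delta^0_2$ sets. In each case we find two upper bounds with no upper bound below both of them. It follows that the LR degrees and the $\Delta^0_2$ LR degrees are neither upper nor lower semilattices, and that the van Lambalgen degrees are not a lower semilattice. The proof for random pairs uses an integral test built from the halting probability, viewed as a function of the oracle.
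\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Recall how oracles are compared by their power to detect non-randomness.

\begin{definition}[Nies \cite{Nies05}]
Write $A\leLR B$ if every set which is Martin-L\"of random relative to $B$ is Martin-L\"of random relative to $A$. The equivalence classes of this preorder are the \df{LR degrees}.
\end{definition}

Turing reducibility implies LR reducibility, so $A\oplus B$ is an upper bound of $A$ and $B$. It need not be the least one (see \cite{Nies09}). Diamondstone \cite{Diamondstone} even showed that any two low sets have a low c.e.\ upper bound, although their Turing join may be complete. The structure of the LR degrees has also been investigated by Barmpalias, Lewis and Soskova \cite{BLS}, Miller \cite{Miller}, Barmpalias \cite{Barmpalias10} and others; see \cite[Section~9.4]{MN} and the survey \cite{Barmpalias13}.

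The failure of $\oplus$ leaves a basic question: does some other operation supply least upper bounds? To our knowledge this has remained open. We show that least upper bounds almost never exist.

\begin{theorem}\label{thm:random-intro}
If $A\oplus B$ is $2$-random, then $A$ and $B$ have no least upper bound in the LR degrees.
\end{theorem}

We prove something stronger. Say that $C$ is a \df{witness} for the pair $(A,B)$ if $A,B\leLR C$, but there is no set $J$ with
\begin{equation}\label{eq:between}
A\leLR J,\qquad B\leLR J,\qquad J\leLR C,\qquad J\leLR A\oplus B.
\end{equation}
Every $2$-random pair turns out to have a witness. Witnesses also occur below the halting problem, and they are typical in the sense of category.

\begin{theorem}\label{thm:delta-intro}
There are $\Delta^0_2$ sets $A$, $B$, $C$ such that $C$ is a witness for $(A,B)$. Moreover, comeager many pairs have a witness.
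\end{theorem}

A least upper bound of $A$ and $B$ would satisfy \eqref{eq:between}, and so would a greatest lower bound of $C$ and $A\oplus B$. This gives the following.

\begin{corollary}
The LR degrees form neither an upper nor a lower semilattice, and the same holds for the LR degrees of the $\Delta^0_2$ sets. In particular, the LR degrees are not elementarily equivalent to the Turing degrees. The pairs which have a least upper bound form a null and meager set.
\end{corollary}

Part of our argument parallels the proof by Miyabe and Rute \cite{MR} of van Lambalgen's theorem for Schnorr randomness. They use two observations. First, once the integral of a lower semicomputable function is known, one can locate the scales at which the function becomes nearly continuous. Second, integrating out half of the bits of a Schnorr integral test leaves a Schnorr integral test, whose value at a random point is computable from that point. We treat the halting probability $X\mapsto\Omega^X$ similarly, and use their result to obtain the statement about Schnorr randomness in Theorem~\ref{thm:erase}. The scales tell us which bits of a random oracle can be erased, and integrating over those bits shows that $\emptyset'$ makes up for their loss. There is room to erase many bits of $A$ and many bits of $B$. However, the two losses add up, and the total is more than any set $J$ satisfying \eqref{eq:between} would allow.

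Some of the ingredients have other precedents. That an oracle may be altered wherever few computations depend on it is the idea behind the cost function construction of Ku\v{c}era and Terwijn \cite{KT} and the large lower cones of \cite{BLS}. Our lower bound on $K^{A\oplus B}(n)$ is a relative of Miller's theorem \cite{Miller} that $2$-random sets are weakly low for $K$. Forcing with a budget on the weight of the oracle, which we use for Theorem~\ref{thm:delta-intro}, appears in Greenberg, Miller and Nies \cite{GMN}.

The paper is organized as follows. Section~\ref{sec:key} contains the background and the key lemma. In Section~\ref{sec:erase} we show how to erase bits from one random oracle. In Section~\ref{sec:random} we prove Theorem~\ref{thm:random-intro} and apply it to the van Lambalgen degrees. In Section~\ref{sec:delta} we prove Theorem~\ref{thm:delta-intro}, and explain why our method does not decide the question for c.e.\ sets.

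\section{The key lemma}
\label{sec:key}

Throughout, $\mu$ is the fair-coin measure on $2^\omega$ and logarithms are binary. Strings and tuples are identified with natural numbers by computable bijections. Fix an optimal prefix-free oracle machine $\mathbb{U}$. Let $K^X$ be the corresponding complexity relative to $X$, and let $\Omega^X\leq 1$ be the halting probability of $\mathbb{U}^X$. A set is \df{$2$-random} if it is Martin-L\"of random relative to $\emptyset'$.

We use the following standard results, which hold relative to any oracle (see \cite{DH,Nies09}).
\begin{itemize}
\item (Coding theorem.) If $\nu\colon\mathbb{N}\to[0,\infty)$ is lower semicomputable and $\sum_x\nu(x)<\infty$, then $K(x)\leq-\log\nu(x)+O(1)$.
\item (Levin--Schnorr theorem.) $Z$ is Martin-L\"of random if and only if $K(Z\uh n)\geq n-O(1)$.
\item (Symmetry of information.) $K(n,x)=K(n)+K(x\mid n,K(n))+O(1)$.
\item (Van Lambalgen's theorem \cite{vL}.) $X\oplus Y$ is Martin-L\"of random if and only if $X$ is Martin-L\"of random and $Y$ is Martin-L\"of random relative to $X$.
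\end{itemize}
We also need two further theorems.

\begin{theorem}[Kjos-Hanssen, Miller and Solomon \cite{KMS}]\label{thm:KMS}
$A\leLR B$ if and only if $K^B(x)\leq K^A(x)+O(1)$.
\end{theorem}

A \df{Schnorr integral test} is a lower semicomputable function $t\colon2^\omega\to[0,\infty]$ whose integral is finite and computable. The next result is a consequence of the effective Lusin theorem in \cite[Section~2]{MR}. It too holds relative to any oracle.

\begin{theorem}[Miyabe and Rute \cite{MR}]\label{thm:MR}
If $t$ is a Schnorr integral test and $X$ is Schnorr random, then $t(X)$ is finite and computable from $X$.
\end{theorem}

We now write $\Omega^X$ as a sum of continuous functions of $X$.

\begin{definition}
A string $\sigma$ \df{certifies} a program $p$ if $\mathbb{U}^\sigma(p)$ halts within $|\sigma|$ steps, and $|p|$, the output and all the oracle queries are less than $|\sigma|$. Let $\Omega^\sigma(x)$ be the sum of $2^{-|p|}$ over the programs $p$ with output $x$ which $\sigma$ certifies, and let $\Omega^\sigma=\sum_x\Omega^\sigma(x)$. For nonempty $\sigma$ put
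\[
\delta(\sigma)=\Omega^\sigma-\Omega^{\sigma^-},
\]
where $\sigma^-$ is $\sigma$ without its last bit. For the empty string, put $\delta=0$. The \df{weight} of a set $T$ of strings is $w(T)=\sum_{\sigma\in T}\delta(\sigma)$.
\end{definition}

The numbers $\Omega^\sigma(x)$ and $\Omega^\sigma$ are computable rationals which do not decrease when $\sigma$ is extended, and $\Omega^X=\sum_n\delta(X\uh n)$. A shortest $X$-program for $x$ is either certified by $X\uh n$ or certified only later. Hence
\begin{equation}\label{eq:tail}
2^{-K^X(x)}\leq\Omega^{X\uh n}(x)+\bigl(\Omega^X-\Omega^{X\uh n}\bigr),
\end{equation}
and the first term on the right vanishes when $x\geq n$.

The key lemma says that the halting probability can be scaled up considerably and still remain integrable.

\begin{lemma}[Key lemma]\label{lem:key}
There is an infinite and coinfinite set $S\leq_T\emptyset'$ such that the following hold, where $e(n)=|S\cap[0,n)|$.
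\begin{enumerate}
\item The function
\[
t(X)=\sum_n 2^{e(n)}\,\delta(X\uh n)
\]
is a Schnorr integral test relative to $\emptyset'$.
\item There are infinitely many $n$ with $K(n)\leq\frac75\,e(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha_n=\int\Omega^{X\uh n}\,d\mu(X)$. This is a computable nondecreasing sequence of rationals, with $\alpha_0=0$ and with limit $\alpha\in(0,1]$. For $k\geq1$, let $j_k$ be the largest integer with $j_k2^{-k}<\alpha$, so that $0\leq j_k<2^k$. Define
\[
p_k=k+\min\{n:\alpha_n>j_k2^{-k}\}.
\]
Since $j_k2^{-k}$ is nondecreasing in $k$, the sequence $\langle p_k\rangle$ is strictly increasing. It is computable from $\emptyset'$, because the relation $j2^{-k}<\alpha$ is $\Sigma^0_1$. Also $\alpha\leq(j_k+1)2^{-k}$, so
\begin{equation}\label{eq:modulus}
\alpha-\alpha_{p_k}\leq2^{-k}.
\end{equation}
Let $S=\{p_k: k\text{ is not divisible by }4\}$. Then $e(n)=0$ for $n\leq p_1$, and
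\[
e(n)=k-\lfloor k/4\rfloor\qquad\text{for }p_k<n\leq p_{k+1}.
\]

(1) The function $t$ is lower semicomputable relative to $\emptyset'$, and
\[
\int t\,d\mu=\sum_{n\geq1}2^{e(n)}(\alpha_n-\alpha_{n-1}).
\]
By \eqref{eq:modulus}, the terms with $p_k<n\leq p_{k+1}$ add up to at most $2^{-\lfloor k/4\rfloor}$. So the series converges, and $\emptyset'$ can compute its sum to any precision.

(2) The number $n=p_k+1$ can be computed from $k$ and $j_k$. Hence $K(n)\leq k+2\log k+O(1)$. On the other hand, $\frac75e(n)\geq\frac75\cdot\frac34k=\frac{21}{20}k$. So $n$ is as required whenever $k$ is large enough.
\end{proof}

\begin{remark}
The numbers $p_k$ form a Lusin modulus for the halting probability. By \eqref{eq:modulus}, outside a set of measure at most $2^{-k/2}$ the function $\Omega^X$ is within $2^{-k/2}$ of the continuous function $\Omega^{X\uh p_k}$. The proof in \cite{MR} begins by extracting such a modulus from the integral. In our setting the integral is not computable, but about $k$ bits of it determine $p_k$. Part (2) records this fact.
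\end{remark}

We fix $S$, $e$ and $t$ as in the key lemma.

\section{Erasing bits from a random oracle}
\label{sec:erase}

To lie LR-above $A$, an oracle only needs a supply of candidates for the initial segments of $A$, of finite total weight.

\begin{proposition}\label{prop:candidates}
Let $T$ be a $C$-computable set of strings which contains every initial segment of $A$.
\begin{enumerate}
\item If $w(T)<\infty$, then $A\leLR C$.
\item If $w(T)$ is also computable from $C$, then every set which is Schnorr random relative to $C$ is Martin-L\"of random relative to $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define
\[
\nu(x)=\sum_{\sigma\in T,\ |\sigma|>0}\bigl(\Omega^\sigma(x)-\Omega^{\sigma^-}(x)\bigr).
\]
This function is lower semicomputable relative to $C$, and $\sum_x\nu(x)=w(T)$. Keeping only the initial segments of $A$ in the sum shows that $\nu(x)\geq2^{-K^A(x)}$. Now (1) follows from the coding theorem and Theorem~\ref{thm:KMS}.

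For (2), let $g(Z)=\sum_n2^n\nu(Z\uh n)$. Its integral is $w(T)$, so $g$ is a Schnorr integral test relative to $C$. If $Z$ is not Martin-L\"of random relative to $A$, then $n-K^A(Z\uh n)$ is unbounded from above, and so $g(Z)=\infty$. By Theorem~\ref{thm:MR}, $Z$ is not Schnorr random relative to $C$.
\end{proof}

For $X\in2^\omega$, let $X_0$ be the subsequence of $X$ at the positions outside $S$, and let $X_1$ be the subsequence at the positions in $S$. We write $X=X_0\oplus_SX_1$. The operation $\oplus_S$ is computable from $\emptyset'$, and it carries $\mu\times\mu$ to $\mu$.

\begin{theorem}\label{thm:erase}
If $A$ is $2$-random, then $A\leLR\emptyset'\oplus A_0$. In fact, every set which is Schnorr random relative to $\emptyset'\oplus A_0$ is Martin-L\"of random relative to $A$.
\end{theorem}

\begin{proof}
Integrate out the erased bits by setting
\[
u(X)=\int t(X\oplus_SY)\,d\mu(Y).
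\]
The function $u$ is lower semicomputable relative to $\emptyset'$. By Fubini's theorem it has the same integral as $t$, so it is a Schnorr integral test relative to $\emptyset'$. The sequence $A_0$ is $2$-random, since it is obtained from $A$ by an $\emptyset'$-computable selection of positions. By Theorem~\ref{thm:MR} relative to $\emptyset'$, the value $u(A_0)$ is finite and computable from $\emptyset'\oplus A_0$.

Let $T$ be the set of strings which agree with $A$ at all positions outside $S$. This set is computable from $\emptyset'\oplus A_0$ and contains every initial segment of $A$. It has exactly $2^{e(n)}$ strings of length $n$. When $Y$ is distributed according to $\mu$, the string $(A_0\oplus_SY)\uh n$ is uniformly distributed over these strings. Therefore
\[
u(A_0)=\sum_n2^{e(n)}\int\delta\bigl((A_0\oplus_SY)\uh n\bigr)\,d\mu(Y)
=\sum_n\sum_{\sigma\in T,\ |\sigma|=n}\delta(\sigma)=w(T).
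\]
Proposition~\ref{prop:candidates} completes the proof.
\end{proof}

\section{Least upper bounds for random pairs}
\label{sec:random}

We first show that a set lying between two lower bounds and two upper bounds forces an inequality in which that set does not appear. The proof rests on symmetry of information, the finite counterpart of van Lambalgen's theorem.

\begin{lemma}\label{lem:obstruction}
Suppose that $A,B\leLR J$ and $J\leLR C,D$. Then for all $n$,
\begin{equation}\label{eq:obstruction}
K^C(A\uh n,B\uh n)+K^D(n)\leq2K(n)+O(1).
\end{equation}
\end{lemma}

\begin{proof}
All the equations and inequalities in this proof hold up to additive constants. Write $x=A\uh n$, $y=B\uh n$ and $n^*=(n,K^J(n))$. Each of $x$, $y$ and $(x,y)$ determines $n$. So symmetry of information relative to $J$ gives
\begin{align*}
K^J(x,y)+K^J(n)&=2K^J(n)+K^J(x,y\mid n^*)\\
&\leq2K^J(n)+K^J(x\mid n^*)+K^J(y\mid n^*)\\
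&=K^J(x)+K^J(y).
\end{align*}
Now apply Theorem~\ref{thm:KMS} to each of the four reductions. On the left, $K^C(x,y)\leq K^J(x,y)$ and $K^D(n)\leq K^J(n)$. On the right, $K^J(x)\leq K^A(x)\leq K(n)$ and $K^J(y)\leq K^B(y)\leq K(n)$.
\end{proof}

We can now prove Theorem~\ref{thm:random-intro} in its stronger form.

\begin{theorem}\label{thm:random}
If $A\oplus B$ is $2$-random, then $C=\emptyset'\oplus A_0\oplus B_0$ is a witness for $(A,B)$.
\end{theorem}

\begin{proof}
Both $A$ and $B$ are $2$-random, so $A,B\leLR C$ by Theorem~\ref{thm:erase}. Let $D=A\oplus B$. By Lemma~\ref{lem:obstruction}, it suffices to show that \eqref{eq:obstruction} fails. We bound the two terms on its left side from below.

The sequence $(A_0\oplus B_0)\oplus(A_1\oplus B_1)$ is obtained from $D$ by an $\emptyset'$-computable permutation of the positions, so it is $2$-random. By van Lambalgen's theorem relative to $\emptyset'$, the sequence $A_1\oplus B_1$ is Martin-L\"of random relative to $C$. Given $A\uh n$ and $B\uh n$, the oracle $C$ can compute the first $2e(n)$ bits of $A_1\oplus B_1$. So the Levin--Schnorr theorem yields
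\begin{equation}\label{eq:first}
K^C(A\uh n,B\uh n)\geq2e(n)-O(1).
\end{equation}

Next, $t(D)$ is finite because $D$ is $2$-random. Since $e$ is nondecreasing, \eqref{eq:tail} gives
\[
2^{-K^D(n)}\leq\Omega^D-\Omega^{D\uh n}=\sum_{m>n}\delta(D\uh m)\leq2^{-e(n)}\,t(D).
\]
That is,
\begin{equation}\label{eq:second}
K^D(n)\geq e(n)-O(1).
\end{equation}

By \eqref{eq:first} and \eqref{eq:second}, the left side of \eqref{eq:obstruction} is at least $3e(n)-O(1)$. By Lemma~\ref{lem:key}(2), there are infinitely many $n$ with $2K(n)\leq\frac{14}{5}e(n)$. As $e(n)\to\infty$, inequality \eqref{eq:obstruction} fails.
\end{proof}

\begin{remark}
The two upper bounds are economical in different ways. The oracle $A\oplus B$ knows both sets exactly, but needs about $k$ bits to describe $p_k$. The oracle $C$ computes $p_k$ from $k$, but is missing about $3k/4$ bits of each of $A\uh p_k$ and $B\uh p_k$. An upper bound below both would have to be ignorant of $p_k$ and of the erased bits. Yet it would have to describe $A\uh p_k$ as cheaply as $A$ does, which is with about $k$ bits in all, and likewise for $B\uh p_k$.
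\end{remark}

\subsection{An application to the van Lambalgen degrees}

Miller and Yu \cite{MY} define $X\levL Y$ to mean that for every $Z$, if $X\oplus Z$ is Martin-L\"of random then so is $Y\oplus Z$. For Martin-L\"of random $X$ and $Y$, van Lambalgen's theorem shows that $X\levL Y$ if and only if $Y\leLR X$.

\begin{corollary}
If $A\oplus B$ is $2$-random, then $A$ and $B$ have no greatest lower bound under $\levL$.
\end{corollary}

\begin{proof}
Let $C$ be as in Theorem~\ref{thm:random}. Every Turing degree above that of $\emptyset'$ contains a Martin-L\"of random set (Ku\v{c}era \cite{Kucera}), so there is a Martin-L\"of random $R\equiv_TC$. Both $R$ and $A\oplus B$ are $\levL$-lower bounds of $A$ and $B$.

Suppose that $J$ is a greatest lower bound. Choose $Z$ such that $R\oplus Z$ is Martin-L\"of random. Since $R\levL J$, the set $J\oplus Z$ is Martin-L\"of random, and hence so is $J$. Translating the four $\levL$-reductions into LR reductions, we find that $J$ satisfies \eqref{eq:between}. This contradicts Theorem~\ref{thm:random}.
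\end{proof}

\section{Least upper bounds for \texorpdfstring{$\Delta^0_2$}{Delta-0-2} sets}
\label{sec:delta}

The witness in Theorem~\ref{thm:random} computes $\emptyset'$. Such a set cannot be a witness for a $\Delta^0_2$ pair, since it would compute $A\oplus B$. Instead we build the set of candidates directly, by finite extensions, and let that set be the witness. A set of strings serves as an oracle by way of the length-lexicographic order.

For a string $\sigma$, let
\[
r(\sigma)=\sup_{\sigma'\succeq\sigma}\Omega^{\sigma'}-\Omega^\sigma.
\]
These reals are uniformly computable from $\emptyset'$. Every string has extensions on which $r$ is arbitrarily small. Also
\begin{equation}\label{eq:r}
(\Omega^{\sigma'}-\Omega^\sigma)+r(\sigma')\leq r(\sigma)\qquad\text{whenever }\sigma\preceq\sigma',
\end{equation}
and in particular $r(\sigma')\leq r(\sigma)$.

\begin{definition}
A \df{stem of height $L$} is a set $F$ of strings of length at most $L$. We regard it as an initial segment of an oracle, which decides the membership of all strings of length at most $L$. This gives a meaning to $\Omega^F$, to $\Omega^F(x)$, and to one stem extending another.

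A \df{condition} is a triple $(F,P,q)$, where $F$ is a stem of some height $L$, $P$ is a set of strings of length $L$ all of whose initial segments lie in $F$, and $q$ is a rational with
\[
\cost(F,P):=w(F)+\sum_{\sigma\in P}r(\sigma)<q.
\]
The strings in $P$ are called \df{live}. A condition $(F',P',q')$ \df{extends} $(F,P,q)$ if $F'$ extends $F$, $q'\leq q$, and every string in $P$ has an extension in $P'$.

A stem $F'$ of height $L'$ is \df{admissible} for $(F,P,q)$ if $F'$ extends $F$, $w(F')<q$, and every live string has an extension of length $L'$ all of whose initial segments lie in $F'$.
\end{definition}

Admissibility is decidable, and the stem of any extension of a condition is admissible for that condition. To \df{prolong} a condition is to replace each live string by a single extension, all of the same length, and to add their initial segments to the stem. By \eqref{eq:r}, prolonging does not increase the cost.

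\begin{lemma}\label{lem:freeze}
Given a condition and a rational $\eta>0$, the oracle $\emptyset'$ can find an extension $(F',P',q')$ such that $\Omega^{G}\leq\Omega^{F'}+\eta$ for every stem $G$ which is admissible for $(F',P',q')$.
\end{lemma}

\begin{proof}
Call the current condition $(F,P,q)$. Find a rational $\varepsilon>0$ with $\cost(F,P)+\varepsilon<q$. By prolonging, arrange that $\sum_{\sigma\in P}r(\sigma)<\varepsilon$. Then $(F,P,q-\varepsilon)$ is a condition. Ask $\emptyset'$ whether some stem $G$ admissible for it has $\Omega^G>\Omega^F+\eta$. If not, then $(F,P,q-\varepsilon)$ is the required extension.

Otherwise, find such a $G$. For each string in $P$ choose one extension as in the definition of admissibility, and let $Q$ be the set of these extensions. Then
\[
\cost(G,Q)<(q-\varepsilon)+\varepsilon=q,
\]
so $(G,Q,q)$ is a condition which extends $(F,P,q)$. Repeat the procedure from $(G,Q,q)$. Each repetition raises the halting probability of the stem by more than $\eta$, so the procedure ends.
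\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delta-intro}]
We construct a sequence of conditions, each extending the previous one. In each condition two distinct live strings $\sigma$ and $\tau$ are marked; they will be initial segments of $A$ and $B$. Begin with any two distinct strings $\sigma$ and $\tau$ of equal length. Let $P=\{\sigma,\tau\}$, let $F$ consist of their initial segments, and let $q=3$. The cost is at most $2$, so this is a condition.

At stage $s$ we are given a condition $(F,P,q)$ with marked strings $\sigma$ and $\tau$. The stage has three steps.

\emph{Step 1: choose a scale.} For each $k\geq1$, consider the following process, which starts from the pair $(\sigma,\tau)$. Search, in a fixed order, for a pair of extensions of equal length which increases one of the three numbers $\Omega^\sigma$, $\Omega^\tau$, $\Omega^{\sigma\oplus\tau}$ by more than $2^{-k}$. If one is found, move to it and search again. There are fewer than $3\cdot2^k$ moves. Let $(\sigma_k,\tau_k)$ be the last pair, and let $n_k$ be the length of these strings. Then
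\begin{equation}\label{eq:small}
r(\sigma_k),\ r(\tau_k),\ r(\sigma_k\oplus\tau_k)\leq2^{-k}.
\end{equation}
Put $\ell=\lceil3k/4\rceil$ and $m=2n_k+\ell$. The number $m$ can be computed from $\sigma$, $\tau$, $k$ and the number of moves. So $K(m)\leq k+2\log k+O(1)$, where the constant depends on $\sigma$ and $\tau$ but not on $k$. Hence for all large $k$,
\begin{equation}\label{eq:choice}
2\ell+k-1>2K(m)+s\qquad\text{and}\qquad\cost(F,P)+2^{\ell+1-k}<q.
\end{equation}
Using $\emptyset'$, find such a $k$ together with $\sigma_k$ and $\tau_k$.

\emph{Step 2: add candidates.} Prolong the condition to height $n_k$, replacing $\sigma$ by $\sigma_k$ and $\tau$ by $\tau_k$. Then replace $\sigma_k$ by the $2^\ell$ strings $\sigma_kx0^{n_k}$ with $|x|=\ell$, and replace $\tau_k$ by the $2^\ell$ strings $\tau_ky0^{n_k}$ with $|y|=\ell$. These strings have length $m$. Pad the other live strings with zeros to length $m$, and add the initial segments of all live strings to the stem. By \eqref{eq:r} and \eqref{eq:small}, each of the $2^{\ell+1}$ new candidates adds at most $2^{-k}$ to the cost. So by \eqref{eq:choice} the result is a condition, with the same $q$.

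\emph{Step 3: choose the true pair.} Apply Lemma~\ref{lem:freeze} with $\eta=2^{-2\ell}$ to obtain $(F',P',q')$. There are $2^{2\ell}$ pairs $(\sigma_kx0^{n_k},\tau_ky0^{n_k})$, and $\Omega^{F'}\leq1$. So one of these pairs, say $z$, satisfies
\[
\Omega^{F'}(z)\leq2^{-2\ell}.
\]
Each component of $z$ has an extension in $P'$. Mark one for each, as the new $\sigma$ and $\tau$. This ends the stage.

\emph{Verification.} Let $C$ be the union of the stems, and let $A$ and $B$ be the limits of the marked strings. The heights increase at every stage and the construction is computable from $\emptyset'$, so $A$, $B$ and $C$ are $\Delta^0_2$. The set $C$ contains every initial segment of $A$ and of $B$, and $w(C)\leq3$. By Proposition~\ref{prop:candidates}, $A,B\leLR C$.

Let $D=A\oplus B$, and consider the objects chosen at stage $s$. We have $z=(A\uh m,B\uh m)$. All later stems are admissible for $(F',P',q')$, so $\Omega^C-\Omega^{F'}\leq2^{-2\ell}$. By \eqref{eq:tail},
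\[
2^{-K^C(z)}\leq\Omega^{F'}(z)+2^{-2\ell}\leq2^{1-2\ell}.
\]
Further, $D\uh2n_k=\sigma_k\oplus\tau_k$ and $m\geq2n_k$. By \eqref{eq:tail} and \eqref{eq:small},
\[
2^{-K^D(m)}\leq r(\sigma_k\oplus\tau_k)\leq2^{-k}.
\]
Together with \eqref{eq:choice}, these bounds give
\[
K^C(A\uh m,B\uh m)+K^D(m)\geq2\ell+k-1>2K(m)+s.
\]
Since $s$ is arbitrary, \eqref{eq:obstruction} fails. By Lemma~\ref{lem:obstruction}, $C$ is a witness for $(A,B)$.

For the last assertion of the theorem, note that the initial pair of strings was arbitrary. Moreover, between two stages we may prolong the condition so as to extend $\sigma$ and $\tau$ in any prescribed way, and this does not affect the proof that $C$ is a witness. So the construction is a winning strategy for the second player in the Banach--Mazur game on $2^\omega\times2^\omega$, where that player aims to produce a pair which has a witness. Therefore the set of such pairs is comeager.
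\end{proof}

\subsection{Remark on c.e.\ sets}

Our results do not decide whether the c.e.\ LR degrees form an upper semilattice, and Lemma~\ref{lem:obstruction} cannot decide it either. Suppose that $A$ and $B$ are c.e. Then whichever of $A\uh n$ and $B\uh n$ settles later determines the other. So for every upper bound $C$ of $A$ and $B$,
\[
K^C(A\uh n,B\uh n)\leq\max\{K^C(A\uh n),K^C(B\uh n)\}+O(1)\leq K(n)+O(1).
\]
Since also $K^D(n)\leq K(n)+O(1)$ for every $D$, inequality \eqref{eq:obstruction} always holds. A c.e.\ counterexample would need a different obstruction, and we leave its existence open.

\end{document}
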